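\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\GLP}{\mathbf{GLP}}
\newcommand{\MGLP}{\mathbf{MGLP}}
\newcommand{\Lp}{\mathbf{MGLP}_{\Pi}}
\newcommand{\Lw}{\mathbf{MGLP}_{\omega}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\LS}{\mathbf{L}^{\mathrm S}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\Last}{\mathrm{Last}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\sq}{\sqsubseteq}

\title{The Monadic Polymodal Provability Logics}
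\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03F45, 03B45, 03F30, 03B25}
\keywords{Provability logic, GLP, one-variable fragment, $\omega$-rule, arithmetical completeness, true stages}

\begin{document}

\begin{abstract}
We axiomatize the one-variable fragment of quantified polymodal provability logic under both standard interpretations of Japaridze's logic $\GLP$: provability from true $\Pi_n$-sentences, and iterated $\omega$-provability. Each interpretation requires one series of axioms beyond the least monadic extension of $\GLP$, and the two resulting logics are different. We also determine the corresponding truth provability logics, and show that all four logics are decidable in exponential space. This extends the theorem of Artemov and Japaridze from one provability predicate to the whole hierarchy. The proof combines selective filtration with a Solovay construction carried out along a system of true stages.
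\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By Solovay's theorem \cite{Sol76}, the G\"odel--L\"ob logic $\GL$ is the propositional logic of provability in Peano Arithmetic $\PA$. Japaridze \cite{Jap88} extended this to a hierarchy of provability predicates $[0],[1],\dots$, where $[n+1]$ allows one application of the $\omega$-rule over $[n]$. Their joint logic is the decidable system $\GLP$. Ignatiev \cite{Ign93} showed that $\GLP$ is complete for other hierarchies as well (see also \cite{Boo93,Bek11}). In the most widely used of these, $[n]$ means provability from true $\Pi_n$-sentences. This is the interpretation behind Beklemishev's ordinal analysis of $\PA$ \cite{Bek04}.

The predicate case is much less tractable. The least predicate extension of $\GL$ is arithmetically incomplete \cite{Mon84}, the predicate provability logic of $\PA$ is $\Pi_2$-complete \cite{Var86}, and the set of always true principles is not arithmetical \cite{Art85}. Positive results therefore concern fragments. Artemov and Japaridze \cite{AJ90,Jap90} proved that the one-variable, or \emph{monadic}, fragments of the provability logic and of the truth provability logic are decidable. The first of these is axiomatized by Esakia's monadic version of $\GL$ \cite{Esa88}. More recently, strictly positive fragments were shown to be decidable \cite{BJ23,JPJ26}, and the method of \cite{AJ90} was adapted to nonstandard provability predicates \cite{KK26}. Each of these results treats one modality. To our knowledge, both the axiomatization and the decidability of the monadic fragment have remained open for the predicates of $\GLP$, already for $[0]$ and $[1]$.

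We solve this problem for both hierarchies. The obvious candidate, the least monadic extension $\MGLP$ of $\GLP$, is incomplete for each of them. We prove that the monadic logic of provability from true $\Pi_n$-sentences is obtained from $\MGLP$ by adding the axioms
\[
\forall\dia n p\to[n+1]\forall\dia n p,
\]
and that the monadic logic of $\omega$-provability is obtained by adding the axioms
\[
\forall([n]p\to[n]q)\to[n+1]\forall([n]p\to q).
\]
In both cases, the always true principles are obtained by further adding uniform reflection (Theorem~\ref{main}). All four logics are decidable in exponential space (Corollary~\ref{decidable}). Moreover, one individual variable suffices to separate the two hierarchies, which have the same propositional logic (Corollary~\ref{separation}).

The proof has a modal part and an arithmetical part. Since $\GLP$ is Kripke incomplete, the modal part produces finite quasimodels in the sense of \cite{GKWZ03}. Their worlds are ranked lexicographically, like the finite models in Beklemishev's treatment of $\GLP$ \cite{Bek10,Bek11}. Witnesses are chosen by selective filtration as in \cite{Gre98,BBI23,BK24}. Specifically, we use an irreflexive form of the strongly maximal points of Bezhanishvili and Khan \cite{BK24}, together with the device of treating a modal step followed by a change of individual as a single arrow.

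The main difficulty lies in the arithmetical part. In \cite{AJ90}, the individual represented by a number is given by a $\Sigma_1$-condition. This is no longer enough. A move of the Solovay function along $[1]$ may introduce individuals with new $[0]$-properties. Such a move is only a $\Sigma_2$-event, whereas the $[0]$-properties of a number must be secured by $\Sigma_1$-events. Thus the construction has to act on guesses and to retract wrong guesses, without retracting anything that it has secured at a lower level. The new axioms say exactly that this can be done. We organize the guesses by the method of true stages, which was developed in computable structure theory by Montalb\'an \cite{Mon14} as a form of Ash's priority method \cite{Ash86}.

The paper is arranged as follows. Section~\ref{logics} introduces the logics, and Section~\ref{arith} their arithmetical interpretations. In Section~\ref{filtration}, we construct finite quasimodels. Section~\ref{stages} develops true stages inside $\PA$. The Solovay construction is given in Section~\ref{construction}, and the main results are derived in Section~\ref{completeness}. Section~\ref{conclusions} contains a summary and some open questions. For background, we refer to \cite{CZ97} on modal logic and to \cite{HP93,Boo93} on formalized arithmetic.

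\section{Monadic $\GLP$}\label{logics}

Formulas are built from propositional letters using $\bot$, $\to$, and the unary operators $\forall$ and $[n]$ for $n<\omega$. We write $\exists$ for $\neg\forall\neg$ and $\dia n$ for $\neg[n]\neg$. Reading each letter $p$ as an atom $P(x)$ and $\forall$ as $\forall x$, these are the formulas of polymodal predicate logic in the single variable $x$.

\begin{defn}
A \emph{logic} is a set of formulas containing the tautologies and closed under Modus Ponens, substitution, and necessitation for $\forall$ and each $[n]$.
\begin{enumerate}
\item $\MGLP$ is the least logic containing the $\mathbf{S5}$ axioms for $\forall$, the $\GL$ axioms for each $[n]$, and
\[
[n]p\to[n+1]p,\qquad \dia k p\to[n]\dia k p\quad(k<n),\qquad \exists\dia n p\to\dia n\exists p.
\]
\item $\Lp$ is the least logic containing $\MGLP$ and, for each $n$,
\begin{equation}
\forall\dia n p\to[n+1]\forall\dia n p.\tag{$\pi_n$}
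\end{equation}
\item $\Lw$ is the least logic containing $\MGLP$ and, for each $n$,
\begin{equation}
\forall([n]p\to[n]q)\to[n+1]\forall([n]p\to q).\tag{$\omega_n$}
\end{equation}
\item For a logic $\LL$, we let $\LS$ be the set of $\varphi$ such that $\LL\vdash\eta\to\varphi$ for some finite conjunction $\eta$ of formulas of the form $\forall([n]\psi\to\psi)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{basic}
$\MGLP$ proves the following.
\begin{enumerate}
\item $\gamma\to[n]\gamma$ and $\dia n\gamma\to\gamma$, whenever $\gamma$ is a Boolean combination of formulas $[k]\psi$ with $k<n$.
\item $\dia n\exists p\to\forall\dia n\exists p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $k<n$, we have $[k]\psi\to[k][k]\psi$ and hence $[k]\psi\to[n][k]\psi$. We also have $\neg[k]\psi\to[n]\neg[k]\psi$. The property $\gamma\to[n]\gamma$ is preserved by conjunctions and disjunctions. The second formula is the first one for $\neg\gamma$.

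(2) The last axiom of $\MGLP$ gives $\exists\dia n\exists p\to\dia n\exists p$. Now use the $\mathbf{S5}$ theorem $q\to\forall\exists q$.
\end{proof}

\begin{lem}\label{omega}
$\Lw$ proves the following.
\begin{enumerate}
\item $[n]\forall([k]p\to p)$ for $k<n$.
\item $\forall([n]p\to[n]q)\to[n+1]\forall([n]p\to[n]q)$.
\item $\forall[n]p\to[n+1]\forall p$.
\item $(\pi_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $q=p$ in $(\omega_k)$ and use $[k+1]p\to[n]p$. For the other items, replace the pair $(p,q)$ in $(\omega_n)$ by $(p,[n]q)$, $(\top,p)$, and $(\neg p,\bot)$, respectively. In (2), we also use $[n]q\to[n][n]q$.
\end{proof}

We treat the two logics simultaneously. In the \emph{$\Pi$-case}, we put $\LL=\Lp$ and $d(n)=n$. In the \emph{$\omega$-case}, we put $\LL=\Lw$ and $d(n)=2n$. We call $d(n)$ the \emph{degree} of $[n]$; the arithmetical counterpart of $[n]$ will be a $\Sigma_{d(n)+1}$-predicate. The next lemma is the modal form of $\Pi_{d(n)}$-completeness.

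\begin{lem}\label{back}
Let $n>0$, and let $\delta$ be a conjunction of formulas $[k]\psi$ with $d(k)\le d(n)-1$ and formulas $\neg[k]\psi$ with $d(k)<d(n)-1$. Then $\LL\vdash\dia n\exists\delta\to\exists\delta$.
\end{lem}

\begin{proof}
Put $i=n-1$. In the $\Pi$-case, $\delta$ is equivalent to $[i]\alpha\wedge\gamma$, where $\gamma$ is a Boolean combination of formulas $[k]\psi$ with $k<i$. By Lemma~\ref{basic}(1), $\delta$ implies $[i](\alpha\wedge\gamma)$. So, by the contrapositive of $(\pi_i)$, the formula $\dia n\exists\delta$ implies $\exists[i](\alpha\wedge\gamma)$. It also implies $\dia i\top$, and hence $\forall\dia i\top$ by Lemma~\ref{basic}(2). Finally, $[i](\alpha\wedge\gamma)\wedge\dia i\top$ implies $[i]\alpha\wedge\dia i\gamma$, which implies $\delta$.

In the $\omega$-case, $\delta$ is equivalent to $[i]\alpha\wedge\beta$, where $\beta$ is a conjunction of formulas $\dia i\psi$ and of a formula $\gamma$ as above. By transitivity and Lemma~\ref{basic}(1), $\LL\vdash\dia i\beta\to\beta$. By Lemma~\ref{omega}(1), $\LL\vdash[n]\forall(\beta\to\dia i\beta)$. Therefore, $\dia n\exists\delta$ implies $\dia n\exists([i]\alpha\wedge\dia i\beta)$. By the contrapositive of Lemma~\ref{omega}(2), this implies $\exists([i]\alpha\wedge\dia i\beta)$, and hence $\exists\delta$.
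\end{proof}

\begin{prop}\label{independent}
$\MGLP$ does not prove $(\pi_0)$.
\end{prop}

\begin{proof}
Let $X$ consist of two rows of points, $\{a_i\mid i\le\omega\}$ and $\{b_i\mid i<\omega\}$. For $U\subseteq X$, let $\exists U$ be the set of points having the same index as a point of $U$. Let $\dia0U$ be the set of points whose row contains a point of $U$ of smaller index. Let $\dia1U=\{a_\omega\}$ if $U$ contains infinitely many $a_i$, and $\dia1U=\varnothing$ otherwise. Let $\dia nU=\varnothing$ for $n\ge2$. A direct check shows that the powerset algebra of $X$ validates the axioms of $\MGLP$. Interpret $p$ as the first row. Then $\forall\dia0p$ holds only at $a_\omega$, so $[1]\forall\dia0p$ fails at $a_\omega$.
\end{proof}

\section{Arithmetical interpretations}\label{arith}

Let $T$ be a sound extension of $\PA$ in the language of arithmetic. We assume that $T$ is given by a primitive recursive set of axioms which, provably in $\PA$, includes the axioms of $\PA$. We identify formulas with their codes and use primitive recursive functions and predicates freely. As usual, $\bar k$ is the numeral of $k$, and $A(\dot x)$ is the result of substituting the numeral of $x$ into $A$. Let $\Box_0$ be the provability predicate of $T$, and let $\Tr_n$ be the $\Pi_n$ truth predicate for $\Pi_n$-sentences.

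\begin{defn}
The predicates $\Box_{n+1}$ are defined as follows.
\begin{enumerate}
\item In the $\Pi$-case, $\Box_{n+1}A$ says that $\Tr_{n+1}(B)$ and $\Box_0(B\to A)$ for some $\Pi_{n+1}$-sentence $B$.
\item In the $\omega$-case, $\Box_{n+1}A$ says that $\forall k\,\Box_nB(\bar k)$ and $\Box_0(\forall y\,B(y)\to A)$ for some formula $B(y)$.
\end{enumerate}
\end{defn}

The following facts are standard.

\begin{lem}\label{derivability}\leavevmode
\begin{enumerate}
\item $\PA$ proves that $\Box_n$ is closed under Modus Ponens and that $\Box_nA$ implies $\Box_{n+1}A$.
\item $\Box_n$ is $\Sigma_{d(n)+1}$, and $\PA\vdash A(y)\to\Box_nA(\dot y)$ for each $\Sigma_{d(n)+1}$-formula $A$, and likewise for several variables.
\item If $\Box_nA$ is true, then $A$ is true.
\item In the $\omega$-case, $\PA\vdash\Box_{n+1}\forall x(\Box_nA(\dot x)\to A(x))$ for each formula $A(x)$.
\end{enumerate}
\end{lem}

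\begin{proof}
For the $\Pi$-case, see \cite{Bek05}. In the $\omega$-case, (1) and (3) are immediate by induction on $n$, as is the complexity bound in (2). Suppose $\exists z\forall y\,C(z,y)$ holds, where $C$ is $\Sigma_{2n+1}$, and let $z$ be a witness. By the induction hypothesis, $\Box_nC(\bar z,\bar y)$ for each $y$. Hence $\Box_{n+1}\exists z\forall y\,C$, which proves (2).

For (4), write $\Box_nA(\dot x)$ as $\exists z\,C(z,x)$, where $C$ is $\Pi_{2n}$. If $C(z,x)$ holds, then $\Box_nA(\bar x)$. If it fails, then $\Box_n\neg C(\bar z,\bar x)$ by (2). Thus $\Box_n(C(\bar z,\bar x)\to A(\bar x))$ for all pairs $(z,x)$, and one application of the $\omega$-rule gives the claim.
\end{proof}

We will also use, without further mention, that $\PA\vdash A(y)$ implies $\PA\vdash\Box_nA(\dot y)$.

\begin{defn}
A \emph{realization} assigns to each letter $p$ an arithmetical formula $p^*(x)$ with at most $x$ free. It is extended to all formulas so that it commutes with $\bot$ and $\to$, and
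\[
(\forall\varphi)^*=\forall x\,\varphi^*,\qquad([n]\varphi)^*=\Box_n\varphi^*(\dot x).
\]
\end{defn}

\begin{prop}\label{soundness}
For each realization, $\varphi\in\LL$ implies $\PA\vdash\forall x\,\varphi^*$, and $\varphi\in\LS$ implies that $\forall x\,\varphi^*$ is true.
\end{prop}

\begin{proof}
By Lemma~\ref{derivability}(1,2), each $\Box_n$ satisfies the derivability conditions with parameters, and hence L\"ob's axiom. The same two items give the remaining axioms and rules of $\MGLP$; in particular, its last axiom corresponds to $\Box_n\forall x\,A\to\forall x\,\Box_nA(\dot x)$.

In the $\Pi$-case, the realization of $\forall\dia np$ is $\Pi_{n+1}$, so Lemma~\ref{derivability}(2) gives $(\pi_n)$. In the $\omega$-case, the realization of $\forall([n]p\to[n]q)$ is $\Pi_{2n+2}$, so it implies the realization of $[n+1]\forall([n]p\to[n]q)$. Together with Lemma~\ref{derivability}(4), this gives $(\omega_n)$. The claim about $\LS$ now follows from Lemma~\ref{derivability}(3).
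\end{proof}

\section{Selective filtration}\label{filtration}

For the rest of the paper, fix a formula $\varphi$ and a number $m\ge1$ exceeding all indices of modalities in $\varphi$. From now on, the indices $k,n$ of modalities range below $m$. Let $S$ consist of the subformulas of $\varphi$ together with all $[k]\psi$ such that some $[n]\psi$ is a subformula of $\varphi$. Then $S$ is finite and closed under subformulas. Put $K=2^{|S|}$.

\begin{defn}\leavevmode
\begin{enumerate}
\item A \emph{type} is a set $u\subseteq S$ such that $\bot\notin u$; a formula $\psi\to\chi$ of $S$ is in $u$ iff $\psi\notin u$ or $\chi\in u$; and $[n]\psi\in u$ implies $[k]\psi\in u$ for $k\ge n$.
\item A \emph{quasistate} is a nonempty set $q$ of types such that, for $u\in q$ and $\forall\psi\in S$, we have $\forall\psi\in u$ iff $\psi$ belongs to every member of $q$.
\item A \emph{world} is a pair $w=(q_w,\rho_w)$, where $q_w$ is a quasistate and $\rho_w\colon\{0,\dots,m-1\}\to\{0,\dots,K\}$. We call $\rho_w$ the \emph{rank} of $w$.
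\item A world $w$ is \emph{$n$-reflexive} if $[n]\psi\in u$ implies $\psi\in u$ for each $u\in q_w$. It is \emph{reflexive} if it is $n$-reflexive for each $n$.
\end{enumerate}
\end{defn}

\begin{defn}
Let $u,v\subseteq S$ and $j<\omega$.
\begin{enumerate}
\item We write $u\sq_jv$ if $u$ and $v$ contain the same formulas $[n]\psi$ with $d(n)<j$, and each $[n]\psi\in u$ with $d(n)=j$ belongs to $v$.
\item We write $u\prec_nv$ if $u\sq_{d(n)}v$, and $[n]\psi\in u$ implies $\psi\in v$.
\end{enumerate}
\end{defn}

Each $\sq_j$ is a preorder, and
\begin{equation}\label{nested}
u\sq_{j+1}v\quad\text{implies}\quad u\sq_jv\ \text{ and }\ v\sq_ju.
\end{equation}

\begin{defn}\label{arrow}
For worlds $w,w'$, we write $w\to_nw'$ if the following conditions hold.
\begin{enumerate}
\item For each $u\in q_w$ there is $v\in q_{w'}$ with $u\prec_nv$.
\item If $n>0$, then for each $v\in q_{w'}$ there is $u\in q_w$ with $v\sq_{d(n)-1}u$.
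\item $\rho_{w'}(k)=\rho_w(k)$ for $k<n$, and $\rho_{w'}(n)<\rho_w(n)$.
\item In the $\omega$-case, $w'$ is $k$-reflexive for each $k<n$.
\end{enumerate}
A \emph{quasimodel} is a set $W$ of worlds with the following property. If $w\in W$, $u\in q_w$, and $[n]\psi\in S\setminus u$, then there are $w'\in W$ and $v\in q_{w'}$ such that $w\to_nw'$, $u\prec_nv$, and $\psi\notin v$. A world $w$ \emph{refutes} $\varphi$ if $\varphi\notin u$ for some $u\in q_w$.
\end{defn}

There are only finitely many worlds, so every quasimodel is finite.

Consider the canonical frame of $\LL$. Its points are the maximal $\LL$-consistent sets, and we let $R_n$ and $E$ be the relations for $[n]$ and $\forall$. Then $E$ is an equivalence relation and each $R_n$ is transitive. Since the Sahlqvist formula $\exists\dia np\to\dia n\exists p$ is canonical (see, e.g., \cite{CZ97,GKWZ03}), we also have
\begin{equation}\label{commute}
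\text{if $\Gamma'\mathrel E\Gamma\mathrel{R_n}\Delta$, then $\Gamma'\mathrel{R_n}\Delta'\mathrel E\Delta$ for some $\Delta'$.}
\end{equation}
For a type $u$, let $\chi_u$ be the conjunction of the members of $u$ and of the negations of the members of $S\setminus u$. For a point $\Gamma$, let
\[
\tp(\Gamma)=\Gamma\cap S,\qquad q(\Gamma)=\{\tp(\Gamma')\mid\Gamma\mathrel E\Gamma'\},\qquad P_n(\Gamma)=\{u\mid\dia n\exists\chi_u\in\Gamma\}.
\]
Let $w(\Gamma)$ be the world with quasistate $q(\Gamma)$ and rank $n\mapsto|P_n(\Gamma)|$. By Lemma~\ref{basic}(2), $w(\Gamma)$ depends only on the $E$-class of $\Gamma$. By transitivity and Lemma~\ref{basic}(1),
\begin{equation}\label{types}
\Gamma\mathrel{R_n}\Delta\quad\text{implies}\quad\tp(\Gamma)\prec_n\tp(\Delta).
\end{equation}

A successor of $\Gamma$ need not have smaller rank. The next lemma replaces it by a point of the same type above which this type no longer occurs, for any individual. In the terminology of \cite{BK24}, the replacement is strongly maximal.

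\begin{lem}\label{maximal}
If $\Gamma\mathrel{R_n}\Delta$, then there is $\Theta$ such that $w(\Gamma)\to_nw(\Theta)$ and $\tp(\Delta)\in q(\Theta)$.
\end{lem}

\begin{proof}
Let $v=\tp(\Delta)$. Then $\dia n\exists\chi_v\in\Gamma$, so L\"ob's axiom gives $\dia n(\exists\chi_v\wedge\neg\dia n\exists\chi_v)\in\Gamma$. Thus there is $\Theta$ such that $\Gamma\mathrel{R_n}\Theta$, $v\in q(\Theta)$, and $v\notin P_n(\Theta)$. We verify the conditions of Definition~\ref{arrow}.

(1) This follows from \eqref{commute} and \eqref{types}.

(2) Let $n>0$ and $v'\in q(\Theta)$. Let $\delta$ be the conjunction of all $[k]\psi\in v'$ with $d(k)\le d(n)-1$, and of all $\neg[k]\psi$ with $[k]\psi\in S\setminus v'$ and $d(k)<d(n)-1$. Then $\dia n\exists\delta\in\Gamma$. By Lemma~\ref{back}, $\exists\delta\in\Gamma$. So $\delta\in\Gamma'$ for some $\Gamma'\mathrel E\Gamma$, which means that $v'\sq_{d(n)-1}\tp(\Gamma')$.

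(3) For $k<n$, Lemma~\ref{basic}(1) gives $P_k(\Theta)=P_k(\Gamma)$. By transitivity, $P_n(\Theta)\subseteq P_n(\Gamma)$, and $v$ shows that this inclusion is proper.

(4) This follows from Lemma~\ref{omega}(1).
\end{proof}

\begin{thm}\label{quasimodel}\leavevmode
\begin{enumerate}
\item If $\varphi\notin\LL$, then some world of some quasimodel refutes $\varphi$.
\item If $\varphi\notin\LS$, then some reflexive world of some quasimodel refutes $\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W$ be the set of all worlds $w(\Gamma)$. Suppose $w\in W$, $u\in q_w$, and $[n]\psi\in S\setminus u$. We may choose $\Gamma$ so that $w=w(\Gamma)$ and $u=\tp(\Gamma)$. There is $\Delta$ with $\Gamma\mathrel{R_n}\Delta$ and $\psi\notin\Delta$. By \eqref{types} and Lemma~\ref{maximal}, the type $v=\tp(\Delta)$ and a suitable world $w(\Theta)$ are as required. Thus $W$ is a quasimodel.

For (1), take $w(\Gamma)$ with $\neg\varphi\in\Gamma$. For (2), choose $\Gamma$ so that it also contains $\forall([n]\psi\to\psi)$ for each $[n]\psi\in S$.
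\end{proof}

\section{True stages}\label{stages}

We refer to natural numbers as \emph{stages}. Informally, each stage makes finitely many guesses about $\Pi_j$-sentences. The relation $s\le_jt$ says that the guesses made at $s$ still look correct at $t$, and a stage is $j$-true if its guesses are correct. Systems of this kind are due to Montalb\'an \cite{Mon14}, and arise by iterating Dekker's nondeficiency stages \cite{Dek54}. We give a proof because we need their properties to be provable in $\PA$.

\begin{lem}\label{truestages}
For each $j$ there are a primitive recursive relation $\le_j$ and a $\Pi_j$-formula $\True_j(s)$, read ``$s$ is $j$-true'', such that $\PA$ proves the following.
\begin{enumerate}
\item[(T1)] $\le_0$ is $\le$; each $\le_j$ is a partial order with least element $0$; and $s\le_{j+1}t$ implies $s\le_jt$.
\item[(T2)] If $r\le s\le_jt$ and $r\le_it$, where $i\le j+1$, then $r\le_is$.
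\item[(T3)] All stages are $0$-true; $(j+1)$-true stages are $j$-true; and there are arbitrarily large $j$-true stages.
\item[(T4)] If $t$ is $j$-true and $s\le t$, then $s$ is $j$-true iff $s\le_jt$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(T5)] For each $\Sigma_{j+1}$-formula $A(y)$ there is a primitive recursive predicate $A'(y,s)$ such that $\PA\vdash A(y)\leftrightarrow\exists s(\True_j(s)\wedge A'(y,s))$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that (T2) is trivial for $i=0$, and that for $i>0$ it follows from its instance with $j=i-1$. We proceed by external induction on $j$. The relation $\le_0$ and the formula $s=s$ serve for $j=0$.

Suppose $\le_j$ and $\True_j$ are given. Let $U(e)$ be a universal $\Sigma_{j+1}$-formula, which we view as a set, and let $U'$ be given by (T5). Put
\[
U_t=\{e<t\mid U'(e,s)\text{ for some }s\le_jt\}.
\]
Then $s\le_jt$ implies $U_s\subseteq U_t$, and $U$ is the increasing union of the sets $U_t$ over the $j$-true stages $t$. For $t>0$, let $t^-$ be the greatest $s<t$ with $s\le_jt$. Let $h(t)$ be the least element of $U_t\setminus U_{t^-}$, or $t$ if this set is empty, and let $h(0)=0$. Thus $h(t)\le t$. Define
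\begin{align*}
s\le_{j+1}t&\iff s\le_jt,\text{ and $U_s$ and $U_t$ agree below $h(s)$};\\
\True_{j+1}(s)&\iff\text{$s$ is $j$-true, and $s\le_{j+1}t$ for each $j$-true $t\ge s$}.
\end{align*}
The second formula is $\Pi_{j+1}$. It holds iff $s$ is $j$-true and $U_s$ agrees with $U$ below $h(s)$.

We claim that $s\le_{j+1}t$ implies $h(s)\le h(t)$. Indeed, if $s<t$, then $s\le_jt^-$ by (T2) for $\le_j$. So $U_s\subseteq U_{t^-}\subseteq U_t$, and $U_t\setminus U_{t^-}$ has no elements below $h(s)$. Since also $h(s)<t$, the claim follows. It yields the transitivity of $\le_{j+1}$, and hence (T1). It also yields the right-to-left implication in (T4); the other implication holds by definition. For (T2), let $r\le s\le_jt$ and $r\le_{j+1}t$. Then $r\le_js$, so $U_r\subseteq U_s\subseteq U_t$, and therefore $r\le_{j+1}s$.

For (T3), we show that for each $c$ there is a $(j+1)$-true stage $t$ with $h(t)\ge c$. By induction on $c$, there is a $j$-true $s\ge c$ such that $U_s$ agrees with $U$ below $c$. Among the $j$-true stages $t>s$, choose one with $h(t)$ least. By (T4), $t^-$ is the preceding $j$-true stage, so $U_s\subseteq U_{t^-}$ and $h(t)\ge c$. Suppose some $e<h(t)$ lies in $U\setminus U_t$. The least $j$-true $r$ with $e\in U_r$ then satisfies $r>t$ and $h(r)\le e<h(t)$, a contradiction. Thus $t$ is $(j+1)$-true.

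Finally, a $\Sigma_{j+2}$-formula $A(y)$ is provably equivalent to $\exists z\,\neg U(g(y,z))$ for some primitive recursive $g$. Let $A'(y,s)$ say that for some $z\le s$ we have $g(y,z)<h(s)$ and $g(y,z)\notin U_s$. By the previous paragraph, this predicate satisfies (T5).
\end{proof}

\begin{lem}\label{confirm}
For each $n$ there is a primitive recursive predicate ``the sentence $A$ is \emph{$n$-confirmed} at stage $t$'' such that $\PA$ proves the following.
\begin{enumerate}
\item If $A$ is $n$-confirmed at a $d(n)$-true stage, then $\Box_nA$.
\item If $\Box_nA$, then $A$ is $n$-confirmed at all sufficiently large $d(n)$-true stages.
\item In the $\Pi$-case, if $A$ is $n$-confirmed at $t$, then $\Box_0(\True_n(\bar t)\to A)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the $\omega$-case, apply (T5) with $j=d(n)$ to the formula $\Box_n$, obtaining a predicate $\Box_n'$. Say that $A$ is $n$-confirmed at $t$ if $\Box_n'(A,s)$ for some $s\le_{d(n)}t$. Then (1) and (2) follow from (T4).

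In the $\Pi$-case, say that $A$ is $n$-confirmed at $t$ if, for some $s\le_nt$, the sentence $\True_n(\bar s)\to A$ has a $T$-proof with code at most $t$. If $s\le_nt$, then $\Box_0(\True_n(\bar t)\to\True_n(\bar s))$ by $\Sigma_1$-completeness and (T4). This gives (3), and (1) follows by Lemma~\ref{derivability}(2).

For (2), it suffices to find an $n$-true $s$ with $\Box_0(\True_n(\bar s)\to A)$. If $n=0$, take $s=0$. Otherwise, let $B$ be a true $\Pi_n$-sentence with $\Box_0(B\to A)$. Apply (T5) with $j=n$ to $\Tr_n$, and choose an $n$-true $s$ with $\Tr_n'(B,s)$. By $\Sigma_1$-completeness and (T5), we get $\Box_0(\True_n(\bar s)\to\Tr_n(\bar B))$. Since $\PA$ verifies that the Tarski biconditionals for $\Tr_n$ are provable, $\Box_0(\True_n(\bar s)\to B)$, as required.
\end{proof}

\section{The Solovay construction}\label{construction}

Fix a quasimodel $W$ and put $N=d(m-1)+1$. The construction starts from an \emph{initial world} $w_*$, which is chosen in one of two ways.
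\begin{enumerate}
\item[(S)] $w_*$ is a reflexive world of $W$.
\item[(P)] $w_*$ is a new object with $q_{w_*}=\{\varnothing\}$ and $\rho_{w_*}=(K+1,0,\dots,0)$. We put $w_*\to_0w$ for each $w\in W$, and no other arrows involve $w_*$. These arrows satisfy the conditions of Definition~\ref{arrow}.
\end{enumerate}
Option (P) will serve for provability, and option (S) for truth. Our aim is to define in $\PA$ a world $w_\infty$ and a map from the natural numbers onto $q_{w_\infty}$. We first describe the finite approximations to such a pair.

\begin{defn}\label{state}
A \emph{state} is a pair $\sigma=(w,f)$, where $w\in W\cup\{w_*\}$ and $f$ is a finite sequence with range $q_w$. We write $|\sigma|$ for the length of $f$, and $\sigma(x)$, $q_\sigma$, $\rho_\sigma$ for $f(x)$, $q_w$, $\rho_w$. For $j<N$, we write $\sigma\sq_j\tau$ if the following conditions hold.
\begin{enumerate}
\item $|\sigma|\le|\tau|$, and $\sigma(x)\sq_j\tau(x)$ for each $x<|\sigma|$.
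\item If $j>0$, then for each $v\in q_\tau$ there is $u\in q_\sigma$ with $v\sq_{j-1}u$.
\item $\rho_\tau(n)=\rho_\sigma(n)$ if $d(n)<j$, and $\rho_\tau(n)\le\rho_\sigma(n)$ if $d(n)=j$.
\end{enumerate}
We write $\sigma\sq_N\tau$ if the two states have the same world and the sequence of $\tau$ extends that of $\sigma$.
\end{defn}

These relations are preorders, and $\sigma\sq_{j+1}\tau$ implies $\sigma\sq_j\tau$. The next lemma allows us to return from $\tau$ to an earlier state $\sigma$ while preserving everything up to level $j$. It is here that Definition~\ref{arrow}(2), and hence Lemma~\ref{back}, takes effect.

\begin{lem}\label{retreat}
If $j<N$ and $\sigma\sq_{j+1}\tau$, then there is a state $\tau'$ of length $|\tau|$ such that $\sigma\sq_N\tau'$ and $\tau\sq_j\tau'$.
\end{lem}

\begin{proof}
If $j+1=N$, take $\tau'=\tau$. Otherwise, let $\tau'$ have the world of $\sigma$. For $x<|\sigma|$, put $\tau'(x)=\sigma(x)$. For $|\sigma|\le x<|\tau|$, use Definition~\ref{state}(2) to choose $\tau'(x)\in q_\sigma$ with $\tau(x)\sq_j\tau'(x)$. Clearly $\sigma\sq_N\tau'$.

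We check that $\tau\sq_j\tau'$. Condition (1) holds for $x<|\sigma|$ by \eqref{nested}, and for the other $x$ by construction. For (2), let $j>0$. Each $u\in q_{\tau'}$ is $\sigma(x)$ for some $x$, and then $u\sq_{j-1}\tau(x)$ by \eqref{nested}. Condition (3) holds since $\rho_\sigma(n)=\rho_\tau(n)$ whenever $d(n)\le j$.
\end{proof}

A \emph{target} is a pair $b=(w',v)$ with $w'\in W\cup\{w_*\}$ and $v\in q_{w'}$. A triple $(n,x,b)$ is \emph{available} at a state $\tau$ with world $w$ if $x<|\tau|$, $w\to_nw'$, and $\tau(x)\prec_nv$. To \emph{execute} it, we form a state $\sigma$ with world $w'$ as follows. Put $\sigma(x)=v$. For each other $y<|\tau|$, use Definition~\ref{arrow}(1) to choose $\sigma(y)\in q_{w'}$ with $\tau(y)\prec_n\sigma(y)$. Then append a list of all members of $q_{w'}$. By Definition~\ref{arrow},
\begin{equation}\label{execute}
\tau\sq_{d(n)}\sigma,\qquad\rho_\sigma(n)<\rho_\tau(n),\qquad\tau(y)\prec_n\sigma(y)\ \text{ for each }y<|\tau|.
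\end{equation}

We now define a state $\sigma_t$ for each stage $t$, and declare some stages to be \emph{jumps}. Each jump has an \emph{index} $n$ and the \emph{degree} $d(n)$. A jump $r$ of degree $i$ is \emph{alive} at $t$ if $r\le_it$, and it is \emph{true} if $r$ is $i$-true. The construction depends on the code of a formula $\Lambda(x,y)$, which will later be fixed by the diagonal lemma. Whenever there is a choice, we take the least option.

Stage $0$ is not a jump, and $\sigma_0$ consists of $w_*$ and a list of $q_{w_*}$. A stage $t>0$ has two steps.

\medskip
\noindent\underline{\textbf{Retreat Step}}: Let $o$ be the last jump before $t$ that is alive at $t$, or $0$ if there is none. For $j\le N$, let $s_j$ be the greatest $s$ with $o\le s<t$ such that $s=o$ or $s\le_jt$. Thus
\[
o\le s_N\le\dots\le s_1\le s_0=t-1.
\]
Let $\tau^0$ be $\sigma_{t-1}$ with one more entry appended. For $j<N$, obtain $\tau^{j+1}$ by applying Lemma~\ref{retreat} to $\sigma_{s_{j+1}}$ and $\tau^j$, so that
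\begin{equation}\label{chain}
\sigma_{s_{j+1}}\sq_N\tau^{j+1}\quad\text{and}\quad\tau^j\sq_j\tau^{j+1}.
\end{equation}
Put $\tau_t=\tau^N$. (If the hypothesis of Lemma~\ref{retreat} fails for some $j$, put $\tau_t=\tau^0$. We show below that this never happens.)

\medskip
\noindent\underline{\textbf{Jump Step}}: Suppose there is a triple $(n,x,b)$ available at $\tau_t$ such that $\neg\Lambda(\bar x,\bar b)$ is $n$-confirmed at $t$. Then $t$ is a jump of index $n$ with this triple, and $\sigma_t$ is the result of executing it. Otherwise, put $\sigma_t=\tau_t$.

\medskip
The construction is primitive recursive in the code of $\Lambda$, and $|\sigma_t|>t$. All remaining statements of this section are proved in $\PA$.

\begin{defn}
Let $s<t$ and $j\le N$. We write $s\lhd_jt$ if
\begin{enumerate}
\item $s\le_jt$ or $s$ is a jump alive at $t$; and
\item no jump of degree less than $j$ lying strictly between $s$ and $t$ is alive at $t$.
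\end{enumerate}
\end{defn}

\begin{lem}\label{invariant}
At each stage $t>0$, the hypothesis of Lemma~\ref{retreat} holds whenever it is needed, and $s\lhd_jt$ implies $\sigma_s\sq_j\tau_t$.
\end{lem}

\begin{proof}
We use induction on $t$. We first show:
\begin{equation}\label{claim}
\text{if $s<s'<t$, \ $s\lhd_it$, \ $s'\le_jt$, and $i\le j+1$, then $\sigma_s\sq_i\sigma_{s'}$.}
\end{equation}
A jump of degree less than $i$ that is alive at $s'$ is also alive at $t$, because $s'\le_jt$ and $i-1\le j$. Hence there is no such jump $r$ with $s<r\le s'$. In particular, $s'$ is not a jump of degree less than $i$, so $\tau_{s'}\sq_i\sigma_{s'}$ by \eqref{execute}. If $s\le_it$, then $s\le_is'$ by (T2). Otherwise, $s$ is a jump alive at $t$, necessarily of degree less than $i$, and so it is alive at $s'$ by (T2). In both cases $s\lhd_is'$. The induction hypothesis gives $\sigma_s\sq_i\tau_{s'}$, which proves \eqref{claim}.

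Next, we show that $\sigma_{s_{j+1}}\sq_{j+1}\sigma_{s_j}$ for $j<N$. We may assume that $s_{j+1}<s_j$. Then $s_j>o$, so $s_j\le_jt$. Also $s_{j+1}\lhd_{j+1}t$, since no jump strictly between $o$ and $t$ is alive at $t$. Thus \eqref{claim} applies.

We have $\sigma_{s_0}\sq_N\tau^0$. If $\sigma_{s_j}\sq_N\tau^j$ and $j<N$, then $\sigma_{s_{j+1}}\sq_{j+1}\tau^j$ by the previous paragraph. So Lemma~\ref{retreat} applies and yields \eqref{chain}. Therefore, for each $j\le N$,
\[
\sigma_{s_j}\sq_N\tau^j\sq_j\tau^{j+1}\sq_{j+1}\dots\sq_{N-1}\tau^N,
\]
and hence $\sigma_{s_j}\sq_j\tau_t$.

Finally, let $s\lhd_jt$. Then $s\le s_j$ by the definitions of $o$ and $s_j$, and we may assume that $s<s_j$. If $s_j>o$, then $s_j\le_jt$. If $s_j=o$, then $o$ is a jump alive at $t$ with $s<o<t$. Its degree is therefore at least $j$, and again $s_j\le_jt$. By \eqref{claim}, $\sigma_s\sq_j\sigma_{s_j}\sq_j\tau_t$.
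\end{proof}

\begin{cor}\label{persist}
Let $j\le N$, let $t$ be $j$-true, and let $s<t$ be $j$-true or a true jump. If no true jump of degree less than $j$ lies strictly between $s$ and $t$, then $\sigma_s\sq_j\tau_t$.
\end{cor}

\begin{proof}
By (T3) and (T4), a jump before $t$ of degree at most $j$ is alive at $t$ iff it is true. A true jump of degree greater than $j$ is $j$-true. Hence $s\lhd_jt$.
\end{proof}

\begin{lem}\label{finite}
There are only finitely many true jumps.
\end{lem}

\begin{proof}
We use external induction on the index $n$. Let $r<r'$ be true jumps of index $n$ that come after all true jumps of smaller index. By Corollary~\ref{persist}, $\sigma_r\sq_{d(n)}\tau_{r'}$. Together with \eqref{execute}, this gives $\rho_{\sigma_{r'}}(n)<\rho_{\tau_{r'}}(n)\le\rho_{\sigma_r}(n)$. So there are at most $K+2$ such jumps.
\end{proof}

Let $\ell$ be the last true jump, or $0$ if there is none. Call a stage \emph{final} if it is $N$-true and greater than $\ell$. There are arbitrarily large final stages. A final stage $t$ is not a jump, since it would be a true one; thus $\sigma_t=\tau_t$. The stage $0$ is $N$-true by (T1), (T3), and (T4). So Corollary~\ref{persist} gives
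\begin{equation}\label{limit}
\sigma_\ell\sq_N\sigma_s\sq_N\sigma_t\quad\text{for all final }s<t.
\end{equation}
Consequently, the states at final stages have a common world $w_\infty$, which is the world of $\sigma_\ell$. Their sequences form a chain whose union is an arithmetically definable function $f_\infty$ from the natural numbers onto $q_{w_\infty}$.

All of this holds uniformly in the code of $\Lambda$. By the diagonal lemma, we may therefore fix $\Lambda$ so that
\begin{equation}\label{diagonal}
\PA\vdash\Lambda(x,y)\leftrightarrow y=(w_\infty,f_\infty(x)).
\end{equation}

\section{Arithmetical completeness}\label{completeness}

We keep the notation of the previous section. The following two lemmas will handle the formulas $[n]\psi$ that are, respectively, absent from and present in a type.

\begin{lem}\label{consistent}
$\PA$ proves: if $b=(w',v)$ is a target, $w_\infty\to_nw'$, and $f_\infty(x)\prec_nv$, then $\neg\Box_n\neg\Lambda(\dot x,\dot b)$.
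\end{lem}

\begin{proof}
Otherwise, by Lemma~\ref{confirm}(2), the sentence $\neg\Lambda(\bar x,\bar b)$ is $n$-confirmed at some final stage $t>x$. The triple $(n,x,b)$ is available at $\tau_t=\sigma_t$. So $t$ is a jump, which is impossible for a final stage.
\end{proof}

Call a jump \emph{$n$-low} if we are in the $\Pi$-case or its index is at most $n$. Let $\Last(r)$ say that $r$ is the last true jump. Let $D_n(s)$ say that no $n$-low jump $r\le s$ satisfies $\Last(r)$.

\begin{lem}\label{notlast}
$\PA\vdash\forall s\,\Box_nD_n(\dot s)$.
\end{lem}

\begin{proof}
We reason in $\PA$. If $r$ is not an $n$-low jump, then $T$ proves this by $\Sigma_1$-completeness. So, by induction on $s$, it suffices to show that $\Box_n\neg\Last(\bar r)$ for each $n$-low jump $r$.

Let $(k,y,c)$ be the triple of $r$. Then $\neg\Lambda(\bar y,\bar c)$ is $k$-confirmed at $r$. Moreover, $c$ is the pair consisting of the world of $\sigma_r$ and $\sigma_r(y)$. By $\Sigma_1$-completeness, \eqref{limit}, and \eqref{diagonal},
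\begin{equation}\label{honest}
\Box_0\bigl(\Last(\bar r)\to\True_{d(k)}(\bar r)\wedge\Lambda(\bar y,\bar c)\bigr).
\end{equation}
In the $\Pi$-case, Lemma~\ref{confirm}(3) and \eqref{honest} give $\Box_0\neg\Last(\bar r)$. In the $\omega$-case, we have $k\le n$. If $r$ is $d(k)$-true, then $\Box_k\neg\Lambda(\bar y,\bar c)$ by Lemma~\ref{confirm}(1). If it is not, then $\Box_k\neg\True_{d(k)}(\bar r)$ by Lemma~\ref{derivability}(2). Either way, \eqref{honest} gives $\Box_n\neg\Last(\bar r)$.
\end{proof}

For $\psi\in S$, let $G_\psi(x)$ be the disjunction of the formulas $\Lambda(x,\bar b)$ over all targets $b=(w,u)$ with $w\in W$ and $\psi\in u$. Thus $G_\psi(x)$ says that $w_\infty\in W$ and $\psi\in f_\infty(x)$.

\begin{lem}\label{box}
If $[n]\psi\in S$, then $\PA\vdash G_{[n]\psi}(x)\to\Box_nG_\psi(\dot x)$.
\end{lem}

\begin{proof}
Put $j=d(n)$, and let $B(x,s)$ be the conjunction of the following statements:
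\begin{enumerate}
\item[(a)] $s$ is $j$-true, and no true jump of degree less than $j$ comes after $s$;
\item[(b)] $x<|\sigma_s|$ and $[n]\psi\in\sigma_s(x)$;
\item[(c)] under option (P), there is a jump of index $0$.
\end{enumerate}
Statement (a) is $\Pi_j$, while (b) and (c) are $\Sigma_1$. So $B$ is $\Sigma_{j+1}$. We prove that
\begin{align}
&\PA\vdash G_{[n]\psi}(x)\to\exists s\,B(x,s),\label{one}\\
&\PA\vdash B(x,s)\wedge D_n(s)\to G_\psi(x).\label{two}
\end{align}
This suffices. Indeed, $B(x,s)$ implies $\Box_nB(\dot x,\dot s)$ by Lemma~\ref{derivability}(2), and $\Box_nD_n(\dot s)$ holds by Lemma~\ref{notlast}. By \eqref{two}, these two facts imply $\Box_nG_\psi(\dot x)$.

For \eqref{one}, assume $G_{[n]\psi}(x)$ and take a final stage $s>x$. Then (a) and (b) hold. Under option (P), we have $w_\infty\ne w_*$, so there is a jump. Each $\tau_t$ has the world of an earlier state, so the first jump is made from $w_*$. Its index is therefore $0$.

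For \eqref{two}, assume $B(x,s)$ and $D_n(s)$. By (a), (b), and Corollary~\ref{persist},
\begin{equation}\label{kept}
[n]\psi\in\tau_t(x)\quad\text{for each $j$-true }t>s.
\end{equation}
Taking $t$ to be final, we obtain $[n]\psi\in f_\infty(x)$. There are three cases.

First, suppose there is no true jump. Since all jumps of index $0$ are true, (c) shows that we are under option (S). Then $w_\infty=w_*$ is a reflexive world of $W$, so $\psi\in f_\infty(x)$.

Next, suppose $\ell$ is a true jump and $\ell>s$. Then $w_\infty\in W$. By (a), the index $k$ of $\ell$ satisfies $k\ge n$, so $\ell$ is $j$-true. By \eqref{kept}, $[n]\psi\in\tau_\ell(x)$. Being nonempty, $\tau_\ell(x)$ is a type, so it contains $[k]\psi$. By \eqref{execute} and \eqref{limit}, $\psi\in\sigma_\ell(x)=f_\infty(x)$.

Finally, suppose $\ell$ is a true jump and $\ell\le s$. Again $w_\infty\in W$. By $D_n(s)$, the jump $\ell$ is not $n$-low. So we are in the $\omega$-case, and the index of $\ell$ exceeds $n$. By Definition~\ref{arrow}(4), $w_\infty$ is $n$-reflexive, and hence $\psi\in f_\infty(x)$.
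\end{proof}

Define a realization by $p^*=G_p$ for $p\in S$, and $p^*=\bot$ for all other letters.

\begin{lem}[Truth Lemma]\label{truth}
For each $\psi\in S$,
\[
\PA\vdash w_\infty\in W\to\forall x\bigl(\psi^*(x)\leftrightarrow\psi\in f_\infty(x)\bigr).
\]
\end{lem}

\begin{proof}
We use external induction on $\psi$. The case of letters holds by definition, and the Boolean cases follow from the definition of a type. The case of $\forall$ follows from the definition of a quasistate, since $f_\infty$ is onto $q_{w_\infty}$.

For $[n]\psi$, we reason in $\PA$ and distinguish the finitely many possible values $w\in W$ of $w_\infty$ and $u\in q_w$ of $f_\infty(x)$. Suppose $[n]\psi\in u$. By Lemma~\ref{box}, $\Box_nG_\psi(\dot x)$. By the induction hypothesis, $G_\psi(x)\to\psi^*(x)$ is a theorem of $\PA$. Hence $\Box_n\psi^*(\dot x)$.

Suppose $[n]\psi\notin u$. Since $W$ is a quasimodel, there is a target $b=(w',v)$ with $w'\in W$, $w\to_nw'$, $u\prec_nv$, and $\psi\notin v$. By the induction hypothesis, $\psi^*(x)\to\neg\Lambda(x,\bar b)$ is a theorem of $\PA$. By Lemma~\ref{consistent}, $\neg\Box_n\psi^*(\dot x)$.
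\end{proof}

\begin{lem}\label{standard}
In the standard model, there is no true jump, and so $w_\infty=w_*$.
\end{lem}

\begin{proof}
Otherwise, let $(k,y,c)$ be the triple of the last true jump. By Lemma~\ref{confirm}(1), $\Box_k\neg\Lambda(\bar y,\bar c)$ is true. So $\Lambda(\bar y,\bar c)$ is false by Lemma~\ref{derivability}(3). On the other hand, it is true by \eqref{limit} and \eqref{diagonal}.
\end{proof}

We are ready for the main result. Recall that $\LL=\Lp$ if $[n]$ is read as provability in $T$ from true $\Pi_n$-sentences, and $\LL=\Lw$ if $[n]$ is read as $n$-fold $\omega$-provability over $T$.

\begin{thm}\label{main}
Let $T$ be a sound, primitive recursively axiomatized extension of $\PA$, presented as in Section~\ref{arith}, and let $\varphi$ be a formula. In both the $\Pi$-case and the $\omega$-case, the following hold.
\begin{enumerate}
\item $\varphi\in\LL$ iff $T\vdash\forall x\,\varphi^*$ for each realization, iff no world of a quasimodel refutes $\varphi$.
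\item $\varphi\in\LS$ iff $\forall x\,\varphi^*$ is true for each realization, iff no reflexive world of a quasimodel refutes $\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
In each item, the first condition implies the second by Proposition~\ref{soundness}, and the third implies the first by Theorem~\ref{quasimodel}. It remains to show that the second implies the third. Let $W$ be a quasimodel, $w\in W$, $u\in q_w$, and $\varphi\notin u$.

(1) Carry out the construction under option (P), and let $b=(w,u)$. By Lemma~\ref{truth}, $\PA\vdash\Lambda(0,\bar b)\to\neg\varphi^*(0)$. By Lemma~\ref{standard}, in the standard model we have $w_\infty=w_*\to_0w$ and $f_\infty(0)=\varnothing\prec_0u$. So $T\nvdash\neg\Lambda(0,\bar b)$ by Lemma~\ref{consistent}. Thus $T\nvdash\forall x\,\varphi^*$.

(2) Suppose $w$ is reflexive, and carry out the construction under option (S) with $w_*=w$. By Lemma~\ref{standard}, in the standard model $w_\infty=w$, so $f_\infty(x)=u$ for some $x$. By Lemma~\ref{truth}, $\varphi^*(\bar x)$ is false.
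\end{proof}

In measuring the length $|\varphi|$ of a formula, we write the indices of modalities in unary.

\begin{cor}\label{decidable}
$\Lp$, $\Lw$, $\Lp^{\mathrm S}$, and $\Lw^{\mathrm S}$ are decidable in exponential space.
\end{cor}

\begin{proof}
Given $\varphi$, we may take $m\le|\varphi|+1$, so $|S|$ is polynomial in $|\varphi|$. The union $W_0$ of all quasimodels is a quasimodel. By Theorem~\ref{main} with $T=\PA$, it suffices to search through all worlds for a member of $W_0$, or a reflexive member of $W_0$, that refutes $\varphi$.

A world $w$ belongs to $W_0$ iff for each $u\in q_w$ and $[n]\psi\in S\setminus u$ there are $w'\in W_0$ and $v\in q_{w'}$ with $w\to_nw'$, $u\prec_nv$, and $\psi\notin v$. Indeed, this condition makes $W_0\cup\{w\}$ a quasimodel. Arrows decrease the rank lexicographically, so this is a recursive test of depth at most $(K+1)^m$. A world can be stored, and an arrow checked, in space polynomial in $K$ and $m$. Thus depth-first evaluation uses space exponential in a polynomial of $|\varphi|$.
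\end{proof}

\begin{cor}\label{separation}
$\MGLP\subsetneq\Lp\subsetneq\Lw$ and $\Lp^{\mathrm S}\subsetneq\Lw^{\mathrm S}$. In particular, $\MGLP$ is arithmetically incomplete under both interpretations.
\end{cor}

\begin{proof}
The inclusions follow from Lemma~\ref{omega}(4), and the first is proper by Proposition~\ref{independent}. By Lemma~\ref{omega}(3) and Proposition~\ref{soundness}, it remains to make $\forall[0]p\to[1]\forall p$ false in the $\Pi$-case.

Let $p^*(x)$ say that if $x$ is a $T$-proof of the negation of a $\Pi_1$-sentence $B$, then $\neg\Tr_1(B)$. Each numerical instance of $p^*$ is provable in $T$, and $\PA\vdash\forall x\,p^*\leftrightarrow\neg\Box_1\bot$. If $\Box_1\forall x\,p^*$ were true, then $\Box_1\bot$ would be true by L\"ob's theorem for $\Box_1$. This contradicts Lemma~\ref{derivability}(3).
\end{proof}

\section{Conclusions}\label{conclusions}

We have obtained the following results.
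\begin{enumerate}
\item Over every sound, primitive recursively axiomatized extension of $\PA$, the monadic logic of provability from true $\Pi_n$-sentences is $\Lp$, and the monadic logic of iterated $\omega$-provability is $\Lw$.
\item The corresponding truth provability logics are $\Lp^{\mathrm S}$ and $\Lw^{\mathrm S}$.
\item These four logics are characterized by finite quasimodels and are decidable in exponential space. They distinguish the two hierarchies, which $\GLP$ does not.
\end{enumerate}

The difference between the two hierarchies is visible in Lemma~\ref{notlast}. In the $\Pi$-case, each jump is justified by a proof in $T$ from a hypothesis that would hold if the jump were true. So $T$ itself proves, of each jump, that it is not the last true one. In the $\omega$-case, the argument gives this only for $\Box_n$ and jumps of index at most $n$. The remaining jumps are dealt with by uniform reflection, which is available there by Lemma~\ref{omega}(1).

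Several questions remain. We have not proved a lower bound matching Corollary~\ref{decidable}. Our arguments use induction for formulas of high quantifier complexity, so they do not apply as they stand to weak base theories such as Elementary Arithmetic. Finally, it is natural to ask for the monadic versions of the transfinite extensions of $\GLP$. Systems of true stages exist at transfinite levels \cite{Mon14}, but the appropriate axioms at limit levels remain to be found.

\end{document}
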